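\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newcommand{\ee}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cV}{{\mathcal V}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\newcommand{\relint}{{\mathrm{relint}}\,}
\newcommand{\conv}{{\mathrm{conv}}\,}
\newcommand{\lin}{{\mathrm{lin}}\,}
\newcommand{\di}{\diamondsuit}

\begin{document}

\title{Symmetrizations that preserve some measure of size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A20, 52B45; secondary: 52A10, 52A39}
\keywords{convex body, Steiner symmetrization, Minkowski symmetrization, fiber symmetrization, valuation}

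\begin{abstract}
Steiner and Minkowski symmetrization in a hyperplane are known to be characterized by monotonicity, projection invariance, and the preservation of volume or mean width, respectively. Characterizations are given here in which the preserved quantity is left unspecified. A monotonic, projection invariant symmetrization of convex bodies in a hyperplane preserves some strictly increasing, translation invariant valuation if and only if it belongs to the family of fiber symmetrizations, whose extreme members are Steiner and Minkowski symmetrization. A corresponding result holds for subspaces of every dimension. On compact convex sets, Minkowski symmetrization is the only such map that preserves a strictly increasing, continuous, homogeneous, and rigid motion invariant set function, whether or not this function is a valuation.
\end{abstract}

\maketitle

\section{Introduction}

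Since Steiner's work on the isoperimetric problem, symmetrizations have been used to make a set more regular while some measure of its size is kept fixed. For Steiner symmetrization this is volume, and for Minkowski symmetrization it is mean width; see \cite[Chapter~10]{Sch}. Bianchi, Gardner, and Gronchi \cite[Theorem~9.2 and Corollary~10.4]{BGG} discovered that little else is needed to single out these two maps. Suppose that $\di$ takes convex bodies in $\R^n$ to convex bodies symmetric in a hyperplane $H$, is monotonic, and is either invariant on $H$-symmetric spherical cylinders or projection invariant. (The terms are explained in Section~\ref{symm}.) They proved that $\di$ is Steiner symmetrization if it preserves volume and Minkowski symmetrization if it preserves mean width.

In both theorems the preserved quantity is named in advance, and this is also true of the later work known to us. Problem~11.1 of \cite{BGG} asks whether an intermediate intrinsic volume $V_j$ can be preserved. Saroglou \cite{Sar} showed that it cannot, by a monotonic symmetrization in an $i$-dimensional subspace that fixes the symmetric sets, when $2\le j\le n-i$. This range is empty for hyperplanes, where the case of surface area is raised again in \cite{BGGK}. Characterizations of polarization and of Schwarz symmetrization are given in \cite{BGGK} and \cite{BGG2}, respectively.

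Here we ask which symmetrizations preserve any reasonable measure of size at all. Our main result is that {\em a monotonic $(n-1)$-symmetrization on convex bodies, either invariant on $H$-symmetric spherical cylinders or projection invariant, preserves some strictly increasing, translation invariant valuation if and only if it is a fiber symmetrization $F_{H,G}$ for a subspace $G$ of $H$.} The map $F_{H,G}$ was introduced in \cite{BGG}, following McMullen \cite{McM99}. It replaces each section orthogonal to $G$ by its Minkowski symmetral, so $G=H$ gives Steiner symmetrization and $G=\{o\}$ gives Minkowski symmetrization. The valuation is not assumed to be homogeneous, smooth, or rotation invariant, and $G$ can be read off from it. Thus the two theorems of \cite{BGG} are the extreme cases of one classification. We prove this classification for subspaces $H$ of any dimension, under the invariance hypotheses used in \cite[Theorem~9.2]{BGG}.

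In the presence of Euclidean invariance we can go beyond valuations. We show that {\em Minkowski symmetrization is the only monotonic $(n-1)$-symmetrization on compact convex sets, either invariant on $H$-symmetric spherical cylinders or projection invariant, that preserves some strictly increasing, continuous, homogeneous, and rigid motion invariant set function.} The function must then be a multiple of a power of mean width. Neither additivity nor differentiability is assumed. On convex bodies the same conclusion holds if the function is positive on line segments. We have not been able to treat all functions that vanish on line segments; see Problem~\ref{prob1}.

Sections~\ref{prelim} and~\ref{symm} contain definitions and the known results we need. In Section~\ref{val} we study the growth of an increasing valuation when a line segment is added to a set. Section~\ref{pres} determines this growth for a valuation preserved by a symmetrization, by testing the symmetrization on tall, slightly oblique cylinders. The classification, Theorem~\ref{main}, follows in Section~\ref{fiber}, together with examples concerning its hypotheses. Section~\ref{general} is independent of the previous three sections. There the second result, Corollary~\ref{Mcor}, is obtained by showing that symmetrizations in slowly turning lines make the support function follow the heat equation. Two open problems are stated in Section~\ref{problems}.

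\section{Preliminaries}\label{prelim}

We mostly follow the notation of \cite{BGG} and refer to \cite{Sch} for background. Throughout, $n\ge2$, and $o$, $B^n$, and $S^{n-1}$ are the origin, unit ball, and unit sphere of $\R^n$. Subspaces are linear, and $X|E$ is the orthogonal projection of a set or point $X$ on a subspace $E$. When a subspace $H$ is fixed, $x^\dagger=2(x|H)-x$ is the reflection of $x$ in $H$, and $X$ is {\em $H$-symmetric} if $X^\dagger=X$.

The class of nonempty compact convex sets, with the Hausdorff metric, is $\cK^n$, and $\cK^n_n$ is the subclass of {\em convex bodies}, those with interior points. We write $h_K$ for the support function and $V_j(K)$ for the $j$th intrinsic volume of $K$, with $V_0(K)=1$. A {\em zonotope} is a finite Minkowski sum of line segments.

A real-valued set function $\Phi$ is {\em increasing} if $K\subset L$ implies $\Phi(K)\le\Phi(L)$, and {\em strictly increasing} if the inequality is strict when $K\ne L$. It is {\em homogeneous} if there is an $\alpha>0$, its degree, such that $\Phi(tK)=t^\alpha\Phi(K)$ for $t\ge0$. It is a {\em valuation} on $\cK^n$ if
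$$\Phi(K\cup L)+\Phi(K\cap L)=\Phi(K)+\Phi(L)$$
whenever $K,L,K\cup L\in\cK^n$. For such $K$ and $L$ and any $Q\in\cK^n$, the sets $Q+K$ and $Q+L$ have union $Q+(K\cup L)$ and intersection $Q+(K\cap L)$, so $\Phi(Q+\cdot)$ is again a valuation.

Let $\cV$ be the class of nonnegative, increasing, translation invariant valuations on $\cK^n$, and let $\cV_+$ consist of those that are strictly increasing on $\cK^n_n$. Nonnegativity is only a normalization, achieved by subtracting $\Phi(\{o\})$. Parts (i) and (ii) of the next proposition are due to McMullen \cite{McM77}. Part (iii) combines his homogeneous decomposition with Hadwiger's characterization of volume, both applied to $\Phi(Q+\cdot)$. See \cite[Sections~6.3 and~6.4]{Sch}.

\begin{prop}\label{McM}
Let $\Phi\in\cV$.

{\rm(i)} $\Phi$ is continuous.

{\rm(ii)} If $K_1,\dots,K_m\in\cK^n$, then $\Phi(t_1K_1+\dots+t_mK_m)$ is a polynomial in $t_1,\dots,t_m\ge0$.

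{\rm(iii)} If $Q\in\cK^n$ and $E$ is an $m$-dimensional subspace, there is a constant $c$ such that for all compact convex $L\subset E$, the coefficient of $t^m$ in $\Phi(Q+tL)$ is $cV_m(L)$.
\end{prop}

\section{Symmetrizations and their properties}\label{symm}

Let $H$ be a subspace of dimension $i\in\{0,\dots,n-1\}$ and let $\cB=\cK^n$ or $\cB=\cK^n_n$. An {\em $i$-symmetrization} on $\cB$ is a map $\di$ from $\cB$ to the $H$-symmetric members of $\cB$. It is {\em monotonic} if $K\subset L$ implies $\di K\subset\di L$, it {\em preserves} $\Phi$ if $\Phi(\di K)=\Phi(K)$, and it is {\em projection invariant} if $(\di K)|H=K|H$. It is {\em invariant on $H$-symmetric spherical cylinders} if it fixes each set $x+r(B^n\cap H)+s(B^n\cap H^\perp)$ with $x\in H$ and $r,s>0$.

For brevity, call $\di$ {\em admissible} if it is monotonic and one of the following holds.

\smallskip

(a) $i=n-1$ and $\di$ is either invariant on $H$-symmetric spherical cylinders or projection invariant.

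(b) $\di(K+y)=K$ whenever $K\in\cB$ is $H$-symmetric and $y\in H^\perp$.

\smallskip

In the language of \cite{BGG}, (b) is invariance on $H$-symmetric sets together with invariance under translations orthogonal to $H$ of $H$-symmetric sets.

The {\em Minkowski symmetral} of $K\in\cK^n$ is $M_HK=\frac12K+\frac12K^\dagger$. For a subspace $G$ of $H$, the {\em fiber symmetral} is
\begin{equation}\label{FHG}
\begin{aligned}
F_{H,G}K&=\bigcup_{x\in K|G}M_H\big(K\cap(G^\perp+x)\big)\\
&=\big\{(a+b^\dagger)/2: a,b\in K,\ a-b\in G^\perp\big\}.
\end{aligned}
\end{equation}
Each $F_{H,G}$ is an admissible $i$-symmetrization and is projection invariant. We have $F_{H,\{o\}}=M_H$, and we put $F_H=F_{H,H}$. When $i=n-1$, $F_H$ is {\em Steiner symmetrization} $S_H$.

Our starting point is the following result, which is \cite[Theorem~7.4]{BGG} in case (a) and \cite[Corollary~7.3]{BGG} in case (b).

\begin{prop}\label{BGGprop}
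If $\di$ is an admissible $i$-symmetrization on $\cB$ that preserves a strictly increasing, translation invariant function $\Phi:\cB\to[0,\infty)$, then for all $K\in\cB$,
\begin{equation}\label{sand}
F_HK\subset\di K\subset M_HK.
\end{equation}
\end{prop}

Given $\Phi:\cK^n\to[0,\infty)$, by a {\em $\Phi$-symmetrization} (with respect to $H$) we mean a monotonic $i$-symmetrization on $\cK^n$ that preserves $\Phi$ and satisfies \eqref{sand} for all $K\in\cK^n$. By \eqref{sand}, such a map is projection invariant. The extension used in the next lemma is taken from Saroglou \cite[Section~2]{Sar}.

\begin{lem}\label{ext}
Let $\Phi:\cK^n\to[0,\infty)$ be continuous, translation invariant, and strictly increasing on $\cK^n_n$. Then each admissible $i$-symmetrization $\di$ on $\cK^n_n$ that preserves $\Phi$ extends to a $\Phi$-symmetrization.
\end{lem}

\begin{proof}
For $K\in\cK^n$, let $\overline{\di}K$ be the intersection, and hence the limit, of the decreasing sequence $\di(K+m^{-1}B^n)$, $m\in\N$. Then $\overline{\di}$ is a monotonic $i$-symmetrization. It preserves $\Phi$ by continuity and satisfies \eqref{sand} by Proposition~\ref{BGGprop}. If $K\in\cK^n_n$, the bodies $\di K\subset\overline{\di}K$ have the same value of $\Phi$, so they coincide.
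\end{proof}

\section{Increasing valuations}\label{val}

For $\Phi\in\cV$, $v\in\R^n$, and $K\in\cK^n$, define
$$\partial_v\Phi(K)=\Phi(K+[o,v])-\Phi(K).$$
The operators $\partial_v$ commute with each other.

\begin{lem}\label{partial}
Let $\Phi\in\cV$ and $K\in\cK^n$.

{\rm(i)} $\Phi(K+t[o,v])=\Phi(K)+t\,\partial_v\Phi(K)$ for $t\ge0$. Moreover, $\partial_v\Phi\in\cV$ and $\partial_v\partial_v\Phi=0$.

{\rm(ii)} The function $v\mapsto\partial_v\Phi(K)$ is a seminorm.

{\rm(iii)} If $\partial_v\Phi=0$ for each $v$ in a basis of a subspace $N$, then $\Phi(K)=\Phi(K|N^\perp)$.
\end{lem}

\begin{proof}
(i) The valuation property, applied to $K+[o,sv]$ and $K+[sv,(s+t)v]$, shows that the increasing function $t\mapsto\Phi(K+t[o,v])-\Phi(K)$ is additive. It is therefore linear, and this also gives $\partial_v\partial_v\Phi=0$. Since $\partial_v\Phi(K)$ is the limit of $\Phi(K+t[o,v])/t$ as $t\to\infty$, we have $\partial_v\Phi\in\cV$.

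(ii) By (i) and translation invariance, $\partial_{tv}\Phi=|t|\partial_v\Phi$. The inclusion $t[o,v+w]\subset t[o,v]+t[o,w]$ yields $\partial_{v+w}\Phi\le\partial_v\Phi+\partial_w\Phi+t\,\partial_v\partial_w\Phi$, and we let $t\to0+$.

(iii) Adding a parallelotope $Z\subset N$ with edges parallel to the basis does not change $\Phi$. For suitable $Z$, we have $K\subset(K|N^\perp)+Z$ and $K|N^\perp\subset K+Z$.
\end{proof}

The idea that an increasing valuation has a nonnegative, locally determined first variation is well known; see \cite{McM90} and, for smooth valuations, \cite{BF}. We prove the version that we need.

\begin{lem}\label{measure}
Let $\Phi\in\cV$. For each $K\in\cK^n$, there is a unique finite Borel measure $\mu_K\ge 0$ on $S^{n-1}$ such that
$$\frac{d}{dt}\Phi(K+tQ)\Big|_{t=0+}=\int_{S^{n-1}}h_Q\,d\mu_K$$
for all $Q\in\cK^n$. If $Z$ is a zonotope, then $\mu_{K+Z}\ge\mu_K$. If $h_K=h_L$ on an open set $U\subset S^{n-1}$, then $\mu_K=\mu_L$ on $U$.
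\end{lem}

\begin{proof}
By Proposition~\ref{McM}(ii), the derivative is Minkowski linear in $Q$, and it is increasing in $Q$. It therefore defines a positive linear functional on the differences of support functions. These are dense in $C(S^{n-1})$ and include the constants, so the Riesz representation theorem provides $\mu_K$. The measure associated in the same way with $\partial_v\Phi\in\cV$ is $\mu_{K+[o,v]}-\mu_K$, which proves the statement about zonotopes.

Next we observe that if $A,A',C\in\cK^n$ and $\min\{h_A,h_{A'}\}=h_C$, then $A\cap A'=C$ and $A\cup A'$ is convex. The first claim is clear. If $x\notin A\cup A'$, the open sets $\{u\in\R^n:x\cdot u>h_A(u)\}$ and $\{u\in\R^n:x\cdot u>h_{A'}(u)\}$ are nonempty, and their union $\{u\in\R^n:x\cdot u>h_C(u)\}$ is convex. Hence they meet, so $x\notin\conv(A\cup A')$.

To prove the last statement of the lemma, we may assume that $K\subset L$, by comparing both sets with $\conv(K\cup L)$. Let $\phi\ge0$ be smooth with support in $U$. For large $r$, there is a $Q\in\cK^n$ with $h_Q=r+\phi$ on $S^{n-1}$. The minimum and maximum of the support functions of $K+tQ$ and $L+trB^n$ are those of $K+trB^n$ and $L+tQ$. By the observation,
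$$\Phi(K+tQ)-\Phi(K+trB^n)=\Phi(L+tQ)-\Phi(L+trB^n).$$
Differentiation at $t=0$ gives $\int\phi\,d\mu_K=\int\phi\,d\mu_L$.
\end{proof}

\begin{lem}\label{defect}
Let $\Phi\in\cV$ and suppose that $\partial_e\Phi(K)=\partial_e\Phi(K|H)$ for all $e\in H^\perp$ and $K\in\cK^n$. If $v_1,\dots,v_m\in H^\perp$ and $v=v_1+\dots+v_m$, then $\Theta=\partial_{v_1}\Phi+\dots+\partial_{v_m}\Phi-\partial_v\Phi$ is increasing.
\end{lem}

\begin{proof}
Let $A=\frac12\sum_j[-v_j,v_j]$, $A'=\frac12[-v,v]$, and $\zeta=h_A-h_{A'}\ge0$. Then $\Theta(K|H)=\Theta(K)=\int\zeta\,d\mu_K$. Let $C\subset C'$ be compact convex subsets of $H$, and for $s>0$ put
$$K_s=\conv\big((C+sA)\cup(C'+sA')\big).$$
Then $K_s|H=C'$, and $h_{K_s}=h_{C+sA}$ on the open set $U_s\subset S^{n-1}$ where $s\zeta>h_{C'}-h_C$. Lemma~\ref{measure} gives
$$\Theta(C')=\int_{S^{n-1}}\zeta\,d\mu_{K_s}\ge\int_{U_s}\zeta\,d\mu_{C+sA}\ge\int_{U_s}\zeta\,d\mu_C.$$
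As $s\to\infty$, $U_s$ increases to $\{\zeta>0\}$, so the last integral tends to $\Theta(C)$.
\end{proof}

\section{Valuations preserved by a symmetrization}\label{pres}

Throughout this section, $\Phi\in\cV_+$ and $\di$ is a $\Phi$-symmetrization with respect to a subspace $H$ of dimension $i\in\{0,\dots,n-1\}$. The first lemma rests on the gain in area when a triangle is symmetrized, an obstruction also exploited in \cite[Section~4]{Sar}.

\begin{lem}\label{vertical}
If $e\in H^\perp$ and $K\in\cK^n$, then $\partial_e\Phi(K)=\partial_e\Phi(K|H)$.
\end{lem}

\begin{proof}
By Lemma~\ref{partial}, it suffices to show that $\partial_e\partial_{e'}\Phi=0$ for linearly independent $e,e'\in H^\perp$. Let $T$ be a triangle in $E=\lin\{e,e'\}$, let $T'=\frac12T+\frac12(-T)$, and let $Q=rB^n$. If $q\in Q$ and $a,b\in tT$, then \eqref{FHG}, applied to $q+a$ and $q^\dagger+b$, shows that $q+(a-b)/2\in F_H(Q+tT)$. Hence
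$$Q+tT'\subset F_H(Q+tT)\subset M_H(Q+tT)=Q+tT',$$
and \eqref{sand} gives $\Phi(Q+tT)=\Phi(Q+tT')$ for all $t\ge0$. Since $V_2(T')=\frac32V_2(T)$, the constant in Proposition~\ref{McM}(iii) is zero. Taking $L=[o,e]+[o,e']$ there, we get $\partial_e\partial_{e'}\Phi(rB^n)=0$. As $r$ is arbitrary and $\partial_e\partial_{e'}\Phi\in\cV$, the lemma follows.
\end{proof}

The next lemma is the central step. We shall see that the symmetral of a tall oblique cylinder nearly contains the corresponding right cylinder, while projection invariance forces it to bulge at its waist. This is compatible with the preservation of $\Phi$ only if $\partial_e\Phi$ has a very special form.

\begin{lem}\label{key}
For each $e\in H^\perp\setminus\{o\}$, there are a subspace $G_e$ of $H$, of dimension $k$ say, and $c_e>0$ such that $\partial_e\Phi(K)=c_eV_k(K|G_e)$ for all $K\in\cK^n$.
\end{lem}

\begin{proof}
Assume that $|e|=1$, and write $\Psi=\partial_e\Phi$ and $D=B^n\cap H$. By Lemma~\ref{vertical}, we need only consider $\Psi$ on subsets of $H$, and $\Psi(D)=\Psi(B^n)>0$. In particular, we may assume that $i\ge1$. The polynomial $p(R)=\Psi(RD)$ has leading term $aR^\ell$, say, with $a>0$ and $\ell\ge0$.

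For $\xi\in S^{n-1}\cap H$, let $D_\xi=D\cap\xi^\perp$. Put
$$X=\{\xi\in S^{n-1}\cap H:\Psi(D_\xi)=0\}\quad\text{and}\quad G=\lin X,$$
where $\lin\emptyset=\{o\}$. If $\xi\in X$, the polynomial $\Psi(tD_\xi)$ vanishes for $0\le t\le1$, and hence for all $t$. Thus $\Psi$ vanishes on all compact convex subsets of $H\cap\xi^\perp$.

Let $z$ be a unit vector in $H\cap G^\perp$ and let $q(R)=\partial_z\Psi(RD)$. We claim that
\begin{equation}\label{small}
q(R)/R^{\ell-1}\to0\quad\text{as }R\to\infty.
\end{equation}
Fix $0<\eta<1/2$ and let $I=[-z,z]$. The compact set $Y=\{\xi\in S^{n-1}\cap H:|\xi\cdot z|\ge\eta\}$ does not meet $X$. By continuity, there are $0<\ee<1$ and $\gamma>0$ such that
\begin{equation}\label{gap}
(1-\eta)\Psi(D_\xi+\ee I)\le\Psi(D_\xi)-\gamma\quad\text{for all }\xi\in Y.
\end{equation}
Let $R\ge1/(\eta\ee)$ and $r=R-2\eta\ee$. For $\tau>0$, define
$$\sigma=[-\ee z-\tau e,\ee z+\tau e]\quad\text{and}\quad K=RD+\sigma.$$
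Then $M_H\sigma=\conv\{\pm\ee z,\pm\tau e\}$, and $\di K\subset H+\lin\{e\}$ by \eqref{sand}. Lemma~\ref{partial}(i) and (ii) show that as $\tau\to\infty$,
\begin{equation}\label{tall}
\Phi(C+\sigma)=2\tau\Psi(C)+O(1),
\end{equation}
uniformly for compact convex $C\subset RD$.

Consider the sections $L_t=\{x\in H:x+t\tau e\in\di K\}$. We have $L_{-t}=L_t$, and these sets decrease as $|t|$ increases. Since $F_HK$ contains both $K|H$ and $K\cap K^\dagger$,
\begin{equation}\label{L01}
L_0=RD+\ee I\quad\text{and}\quad L_1\supset(RD+\ee z)\cap(RD-\ee z)\supset(R-\ee)D.
\end{equation}
We now show that for all large $\tau$,
\begin{equation}\label{Leta}
L_{1-\eta}\supset rD,
\end{equation}
by checking that $h_{L_{1-\eta}}(\xi)\ge r$ for each $\xi\in S^{n-1}\cap H$. If $\xi\notin Y$, then
$$|r\xi\pm\ee z|^2\le(r+\eta\ee)^2+1=(R-\eta\ee)^2+1\le R^2,$$
so $r\xi\in L_1\subset L_{1-\eta}$. If $\xi\in Y$, let $x_\xi=\sqrt{R^2-1}\,\xi$ and $K_\xi=x_\xi+D_\xi+\sigma$. Then $K_\xi\subset K$ and
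\begin{equation}\label{thin}
\di K_\xi\subset x_\xi+D_\xi+\conv\{\pm\ee z,\pm\tau e\}.
\end{equation}
Suppose that $\di K_\xi$ has no point $y$ with $y\cdot e=(1-\eta)\tau$. Being convex and $H$-symmetric, it then lies in $x_\xi+D_\xi+\ee I+(1-\eta)\tau[-e,e]$, and \eqref{tall} gives
$$2\tau\Psi(D_\xi)+O(1)=\Phi(\di K_\xi)\le2(1-\eta)\tau\Psi(D_\xi+\ee I)+O(1).$$
This contradicts \eqref{gap} once $\tau$ exceeds a bound independent of $\xi$. Therefore such a point $y$ exists. By monotonicity, $y|H\in L_{1-\eta}$, and by \eqref{thin}, $y|H\in x_\xi+D_\xi+\eta\ee I$. Consequently,
$$h_{L_{1-\eta}}(\xi)\ge\sqrt{R^2-1}-\eta\ee\ge R-1/R-\eta\ee\ge r.$$
This proves \eqref{Leta}. By convexity, \eqref{L01} and \eqref{Leta} also yield
$$L_{(1-\eta)/2}\supset rD+(\ee/2)I.$$

Cut $\di K$ into five pieces by the four hyperplanes $y\cdot e=\pm(1-\eta)\tau/2$ and $y\cdot e=\pm(1-\eta)\tau$. The values of $\Phi$ on the four sections are at most $\Phi(L_0)$, so the sum of its values on the pieces is $\Phi(\di K)+O(1)$. The middle piece contains a right cylinder with base $rD+(\ee/2)I$ and height $(1-\eta)\tau$. Its two neighbors contain right cylinders with base $rD$ and total height $(1-\eta)\tau$, and the outer pieces contain right cylinders with base $(R-\ee)D$ and total height $2\eta\tau$. By \eqref{tall}, $\Phi(\di K)=2\tau p(R)+O(1)$. Dividing by $\tau$ and letting $\tau\to\infty$, we obtain
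$$2p(R)\ge(1-\eta)\big(p(r)+\ee q(r)\big)+(1-\eta)p(r)+2\eta\,p(R-\ee),$$
that is,
$$(1-\eta)\ee\,q(r)\le2(1-\eta)\big(p(R)-p(R-2\eta\ee)\big)+2\eta\big(p(R)-p(R-\ee)\big).$$
Since $\ee$ does not depend on $R$, it follows that $\limsup_{R\to\infty}q(R)/R^{\ell-1}\le12\eta\ell a$. Letting $\eta\to0$ proves \eqref{small}.

Let $k=\dim G$ and choose a basis $\xi_1,\dots,\xi_k\in X$ of $G$. Let $b_1,\dots,b_k$ be the dual basis of $G$, and let $b_{k+1},\dots,b_i$ be an orthonormal basis of $H\cap G^\perp$. By Lemma~\ref{partial}(i),
$$\Psi\Big(\sum_{j=1}^it_j[o,b_j]\Big)=\sum_{J\subset\{1,\dots,i\}}c_J\prod_{j\in J}t_j,$$
where each $c_J\ge0$. If $j\le k$ and $t_j=0$, the parallelotope lies in $H\cap\xi_j^\perp$ and the sum vanishes. Hence $c_J>0$ implies $J\supset\{1,\dots,k\}$. Comparing $P=\sum_j[o,b_j]$ with balls in $H$, we see that $\ell$ is the largest cardinality of a set $J$ with $c_J>0$. If such a largest $J$ contained some $j>k$, we would have $\partial_{b_j}\Psi(RP)\ge c_JR^{\ell-1}$, contrary to \eqref{small} with $z=b_j$. Thus $\ell=k$, and $c_J>0$ only for $J=\{1,\dots,k\}$.

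It follows that for $j>k$, $\partial_{b_j}\Psi(RP)=0$ for all $R$, and so $\partial_{b_j}\Psi=0$. By Lemmas~\ref{partial}(iii) and~\ref{vertical}, $\Psi(K)=\Psi(K|G)$ for all $K\in\cK^n$. Finally, $\Psi(tP)$ is a multiple of $t^k$. If $C\subset G$ is compact and convex, the nonnegative polynomial $\Psi(tC)$ is therefore bounded by a multiple of $t^k$ for all $t\ge0$, so it consists of its term of degree $k$. Proposition~\ref{McM}(iii) completes the proof, with $G_e=G$.
\end{proof}

\begin{thm}\label{structure}
There is a subspace $G$ of $H$, of dimension $k$ say, such that
\begin{equation}\label{struct}
\Phi(K+[o,e])-\Phi(K)=c_eV_k(K|G)
\end{equation}
for all $K\in\cK^n$ and $e\in H^\perp\setminus\{o\}$, where $c_e>0$ depends only on $e$.
\end{thm}

\begin{proof}
Among the subspaces in Lemma~\ref{key}, let $G=G_v$ have the largest dimension $k$, and let $W$ be the set of $e\in H^\perp\setminus\{o\}$ with $G_e\ne G$. Suppose that $W$ spans $H^\perp$. As $W$ is closed under multiplication by nonzero scalars, $v=v_1+\dots+v_m$ with $v_j\in W$. No $G_{v_j}$ contains $G$, so some unit vector $\xi\in G$ belongs to none of them. For small $\delta>0$, the sets $B^n$ and $\conv(B^n\cup\{(1+\delta)\xi\})$ have the same projection on each $G_{v_j}$, while the second has the larger projection on $G$. This contradicts Lemma~\ref{defect}.

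Hence $W$ lies in a proper subspace of $H^\perp$, and
$$\partial_e\Phi(K)\,V_k(B^n|G)=\partial_e\Phi(B^n)\,V_k(K|G)$$
for a dense set of $e\in H^\perp$. By Lemma~\ref{partial}(ii), both sides are continuous in $e$.
\end{proof}

\section{Characterization of fiber symmetrization}\label{fiber}

\begin{thm}\label{main}
Let $H$ be a subspace of dimension $i\in\{0,\dots,n-1\}$ and let $\di$ be an $i$-symmetrization on $\cK^n_n$. The following are equivalent:

{\rm(i)} $\di$ is admissible and preserves some valuation $\Phi\in\cV_+$;

{\rm(ii)} $\di=F_{H,G}$ for some subspace $G$ of $H$.

When {\rm(i)} holds, $G$ is the subspace determined by $\Phi$ through \eqref{struct}.
\end{thm}

\begin{proof}
(ii)$\Rightarrow$(i) With $V_1(\emptyset)=0$, define
$$\Phi_G(K)=\int_GV_1\big(K\cap(G^\perp+x)\big)\,dx,$$
which means $V_1(K)$ if $G=\{o\}$. Then $\Phi_G\in\cV_+$. By \eqref{FHG} and the fact that $M_H$ preserves $V_1$, the admissible symmetrization $F_{H,G}$ preserves $\Phi_G$.

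(i)$\Rightarrow$(ii) Extend $\di$ to a $\Phi$-symmetrization by Lemma~\ref{ext}, let $G$ be as in Theorem~\ref{structure}, and let $K\in\cK^n_n$.

We first prove that $F_{H,G}K\subset\di K$. Let $v\in G^\perp$ and write $v=z+e$, where $z\in H\cap G^\perp$ and $e\in H^\perp$. By \eqref{struct}, $\partial_z\partial_e\Phi=0$. Since $v^\dagger=z-e$, Lemma~\ref{partial} gives
$$0\le\partial_v\partial_{v^\dagger}\Phi\le\partial_z\partial_z\Phi+2\partial_z\partial_e\Phi+\partial_e\partial_e\Phi=0.$$
Hence if $b\in\R^n$, $\delta>0$, and $L=[b,b+v]+\delta B^n$, then
$$\Phi(M_HL)-\Phi(L)=\tfrac12\big(\partial_{v^\dagger}\Phi(\delta B^n)-\partial_v\Phi(\delta B^n)\big).$$
This is nonnegative by \eqref{sand}. It changes sign when $v$ is replaced by $v^\dagger$, so it is zero. The bodies $\di L\subset M_HL$ thus have the same value of $\Phi$, and $\di L=M_HL$. Now let $a$ and $b$ be interior points of $K$ with $v=a-b\in G^\perp$. For small $\delta$ we have $L\subset K$, so
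$$(a+b^\dagger)/2\in M_HL=\di L\subset\di K.$$
Contracting toward an interior point of $K$ and taking a limit extends this to all $a,b\in K$ with $a-b\in G^\perp$. By \eqref{FHG}, $F_{H,G}K\subset\di K$.

If $G=\{o\}$, the reverse inclusion is part of \eqref{sand}. Otherwise we localize, in the spirit of the proof of \cite[Theorem~10.3]{BGG}. Let $P$ be an affine hyperplane with normal vector in $G$. It is invariant under translations by vectors $e\in H^\perp$, and by \eqref{struct}, $\partial_e\Phi$ vanishes on subsets of $P$. The proof of Lemma~\ref{partial}(iii) shows that $\Phi(C)=\Phi(C|H)$ for compact convex $C\subset P$. Suppose that $P$ meets the interior of $K$, and let $P^+$ and $P^-$ be the closed half-spaces it bounds. By projection invariance, $\Phi((\di K)\cap P)=\Phi(K\cap P)$, so the valuation property gives
\begin{align*}
\Phi((\di K)\cap P^+)+\Phi((\di K)\cap P^-)&=\Phi(K\cap P^+)+\Phi(K\cap P^-)\\
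&=\Phi(\di(K\cap P^+))+\Phi(\di(K\cap P^-)).
\end{align*}
Monotonicity and projection invariance imply that $\di(K\cap P^\pm)\subset(\di K)\cap P^\pm$. Since $\Phi$ is strictly increasing on $\cK^n_n$, both inclusions are equalities.

Let $x\in\relint(K|G)$ and let $T_m=x+m^{-1}Q+G^\perp$, where $Q$ is a cube of full dimension in $G$ with center $o$. Applying the previous paragraph successively to those hyperplanes bounding $T_m$ that cut the body, we get
$$(\di K)\cap(G^\perp+x)\subset(\di K)\cap T_m=\di(K\cap T_m)\subset M_H(K\cap T_m).$$
As $m\to\infty$, the last set converges to $M_H(K\cap(G^\perp+x))\subset F_{H,G}K$. Thus the interior of $\di K$ lies in $F_{H,G}K$, and so does $\di K$.
\end{proof}

For $\Phi=V_1$, \eqref{struct} forces $G=\{o\}$, and for $\Phi=V_n$ and $i=n-1$, it forces $G=H$. These are the characterizations of Minkowski and Steiner symmetrization on convex bodies in \cite{BGG}. More generally, we have the following result. In particular, it answers \cite[Problem~11.1]{BGG} for convex bodies in the negative.

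\begin{cor}\label{rigid}
If an admissible $i$-symmetrization $\di$ on $\cK^n_n$ preserves a rigid motion invariant $\Phi\in\cV_+$, then either $\di=M_H$ and $\Phi=a+bV_1$, or $i=n-1$, $\di=S_H$, and $\Phi=a+bV_n$, where $a$ and $b$ are constants.
\end{cor}

\begin{proof}
By Hadwiger's theorem \cite[Section~6.4]{Sch}, $\Phi$ is a linear combination of $V_0,\dots,V_n$. For a unit vector $e\in H^\perp$ and $j\ge1$, we have $\partial_eV_j(K)=V_{j-1}(K|e^\perp)$. Comparing degrees in \eqref{struct}, we find that $\Phi=a+bV_{k+1}$ and $bV_k(K|e^\perp)=c_eV_k(K|G)$ for all $K$. This requires $k=0$ or $G=e^\perp$.
\end{proof}

When $i=n-1$, \cite[Examples~5.12 and~5.10]{BGG} show that neither monotonicity nor the invariance condition in the definition of admissibility can be removed from Theorem~\ref{main}. Strictness is needed since constants are always preserved. The next two examples show that $\Phi$ must be a valuation and must be translation invariant. In both, $H=\R^{n-1}\times\{0\}$, points are written $(x,y)$ with $y\in\R$, and $\sigma=[-(z,1),(z,1)]$, where $|z|=1$. The largest value of $y$ on a fiber symmetral of $\sigma$ is $0$ or $1$. All the maps involved are continuous along decreasing sequences in $\cK^n$, so if two of them differ at $\sigma$, they differ on $\cK^n_n$.

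\begin{ex}\label{ex1}
{\em Let $\di K=\frac12S_HK+\frac12M_HK$ and $\Phi(K)=V_1(\di K)$. Then $\di$ is admissible and preserves $\Phi$, which is strictly increasing, translation invariant, and homogeneous. The largest value of $y$ on $\di\sigma$ is $1/2$, so $\di$ is not a fiber symmetrization.\qed}
\end{ex}

\begin{ex}\label{ex2}
{\em This example adapts the proximal average of convex functions; see \cite{BGLW}. Let $\di K$ be the set of points $((x_1+x_2)/2,y)$ such that
$$|y|\le\frac{y_1-y_2}{2}-\frac{|x_1-x_2|^2}{4}$$
for some $(x_1,y_1),(x_2,y_2)\in K$. Then $\di K$ is compact, convex, and $H$-symmetric. The map $\di$ is monotonic and satisfies \eqref{sand}, so it is admissible. The largest value of $y$ on $\di\sigma$ is $1/4$, so it is not a fiber symmetrization.

For $w\in\R^{n-1}$, let $u_K(w)$ be the maximum over $K$ of the concave function $f_w(x,y)=y-|x-w|^2$, and define
$$\Phi(K)=\int_{\R^{n-1}}\big(u_K(w)+u_{K^\dagger}(w)\big)e^{-|w|^2}\,dw.$$
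If $K\cup L$ is convex, every segment from $K$ to $L$ meets $K\cap L$, whence $u_{K\cap L}=\min\{u_K,u_L\}$. Also $u_{K\cup L}=\max\{u_K,u_L\}$, so $\Phi$ is a valuation. It is continuous and invariant under translations orthogonal to $H$. To see that it is strictly increasing, let $K$ be a proper subset of $L$. After a reflection in $H$ if necessary, there are $p\in L$ and $\xi\in\R^{n-1}$ with $p\cdot(\xi,1)>h_K(\xi,1)$. If $w$ is chosen so that $\nabla f_w(p)=(\xi,1)$, concavity gives $u_K(w)<u_L(w)$.

Finally, $u_{\di K}(w)$ is the maximum of
$$\frac{y_1-y_2}{2}-\frac{|x_1-x_2|^2}{4}-\Big|\frac{x_1+x_2}{2}-w\Big|^2=\frac{f_w(x_1,y_1)+f_w(x_2,-y_2)}{2}$$
over all pairs of points of $K$. (A pair for which the bound on $|y|$ is negative is improved by moving both points to their midpoint.) Hence $u_{\di K}=(u_K+u_{K^\dagger})/2$, and $\di$ preserves $\Phi$.\qed}
\end{ex}

\section{Set functions that need not be valuations}\label{general}

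\begin{thm}\label{Mthm}
Let $\Phi:\cK^n\to[0,\infty)$ be continuous, increasing, homogeneous of degree $\alpha$, rigid motion invariant, and positive on nondegenerate line segments. If $\di$ is a $\Phi$-symmetrization with respect to a subspace $H$ of dimension $i\in\{1,\dots,n-1\}$, then $\di=M_H$ and $\Phi$ is a multiple of $V_1^\alpha$.
\end{thm}

The work takes place in the plane. In the next three lemmas, $n=2$ and $\Phi$ is as in the theorem, with $\alpha=1$ and $\Phi(B^2)=1$. We write $u(\theta)=(\cos\theta,\sin\theta)$, $H_\theta=\lin\{u(\theta)\}$, $h_K(\theta)=h_K(u(\theta))$, and
$$w(K)=\frac1{2\pi}\int_0^{2\pi}h_K(\theta)\,d\theta.$$
We assume that there is a $\Phi$-symmetrization with respect to some line. Conjugation by rotations then gives one with respect to each $H_\theta$, so by \eqref{sand}, $\Phi$ is not increased by Steiner symmetrization and not decreased by Minkowski symmetrization. Suitable successive symmetrals of either kind converge to a disk (see, for example, \cite{BGG2}), and hence
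\begin{equation}\label{bounds}
\big(V_2(K)/\pi\big)^{1/2}\le\Phi(K)\le w(K)
\end{equation}
for all $K\in\cK^2$. Note also that if $\di$ is a $\Phi$-symmetrization with respect to $H$, then for $r>0$ and $x\in\R^2$, so is
\begin{equation}\label{conj}
K\mapsto r^{-1}\big(\di(rK+x)-x|H\big).
\end{equation}
We do not assume that this map equals $\di$. Instead, our estimates will be uniform over all $\Phi$-symmetrizations.

\begin{lem}\label{equator}
For each $0<\eta<1$, there is a $\theta_0>0$ with the following property. Let $\di$ be a $\Phi$-symmetrization with respect to $H=H_0$, let $K\in\cK^2$, let $|\theta|\le\theta_0$, and let $a$ and $b$ be points of $K$ with outer normals $u(\theta)$ and $u(-\theta)$. Then
$$h_{M_HK}(\theta)-h_{\di K}(\theta)\le\eta\,|\theta|\,|a-b|.$$
\end{lem}

\begin{proof}
Let $c=\Phi(\{0\}\times[-1,1])>0$. By continuity and homogeneity, there is a $\theta_0\in(0,\pi/2)$ such that
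\begin{equation}\label{rect}
\Phi\big([-\tan\theta_0,\tan\theta_0]\times[-(1-\eta),1-\eta]\big)<c.
\end{equation}
If $\theta=0$ or $a=b$, the left-hand side in the lemma is zero, because $a|H\in\di K$. By symmetry we may therefore assume that $\theta>0$ and $a-b=(2s,2t)\ne o$. The inequalities $(a-b)\cdot u(\theta)\ge0\ge(a-b)\cdot u(-\theta)$ say that $|s|\cos\theta\le t\sin\theta$; in particular, $t>0$.

Let $m=((a+b)/2)|H$. The set $\di[a,b]$ lies in the rhombus $M_H[a,b]$ with vertices $m\pm(s,0)$ and $m\pm(0,t)$, and $\Phi(\di[a,b])=\Phi([a,b])\ge ct$. By \eqref{rect}, it does not lie in $\R\times[-(1-\eta)t,(1-\eta)t]$. Hence it contains a point $m+(s',(1-\eta)t)$, and necessarily $|s'|\le\eta|s|$. This point belongs to $\di K$, while $h_{M_HK}(\theta)=(m+(0,t))\cdot u(\theta)$. The difference to be estimated is thus at most
$$\eta|s|\cos\theta+\eta t\sin\theta\le2\eta t\sin\theta\le\eta\theta|a-b|.\qedhere$$
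\end{proof}

Lemma~\ref{equator} concerns only normals nearly parallel to the line of symmetrization. Rotation invariance allows us to pass to all normals, for sets of a special type.

\begin{lem}\label{cap}
Let $C=\conv(D\cup\{p\})$, where $D$ is a disk of radius $r$ and $p$ is at distance $d$ from $D$, and let $\di$ be a $\Phi$-symmetrization with respect to any line $H$. Then
$$\max_\theta\big(h_{M_HC}(\theta)-h_{\di C}(\theta)\big)=o(d)$$
as $d/r\to0$, uniformly in $D$, $p$, $H$, and $\di$.
\end{lem}

\begin{proof}
By \eqref{conj} and a rotation, we may assume that $D=B^2$ and $p=(1+\ee^2,0)$, where $0<\ee<1$. (If $d=0$, then $\di C=M_HC$.) If $B^2\subset K\subset(1+\ee^2)B^2$ and $a\in K$ has outer normal $u(\theta)$, then
\begin{equation}\label{near}
|a-u(\theta)|^2\le|a|^2-1\le4\ee^2.
\end{equation}
In particular, $h_K$ is Lipschitz with constant $2\ee$. Write $h_C=1+\phi$. The function $\phi$ is even and vanishes outside $(-2\ee,2\ee)$, modulo $2\pi$, so the integral of $(\phi')^2$ over a period is at most $16\ee^3$.

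We first show that
\begin{equation}\label{wPhi}
w(C)-\Phi(C)=o(\ee^3).
\end{equation}
Fix $k\in\N$; implied constants may depend on $k$. Let $C_0=N_0=C$. For $j=1,\dots,k$, let $M_j$ be Minkowski symmetrization and $\di_j$ a $\Phi$-symmetrization, both with respect to the line at angle $(2^{j+1}-2)\ee$, and put $C_j=\di_jC_{j-1}$ and $N_j=M_jN_{j-1}$. By induction,
$$B^2\subset C_j\subset M_jC_{j-1}\subset N_j\subset(1+\ee^2)B^2$$
and
$$h_{N_j}(\theta)=1+2^{-j}\sum_{m=0}^{2^j-1}\phi(\theta-4m\ee).$$
For small $\ee$, the summands are nonzero on disjoint sets, and the support functions of $C_j$, $M_jC_{j-1}$, and $N_j$ equal $1$ outside the arc $J=[-2\ee,2^{k+2}\ee]$. On $J$, Lemma~\ref{equator} and \eqref{near} give $h_{M_jC_{j-1}}-h_{C_j}=o(\ee^2)$, since the angle and the distance occurring in that lemma are both $O(\ee)$. Minkowski symmetrization does not increase Hausdorff distance, so $h_{N_k}-h_{C_k}=o(\ee^2)$ uniformly.

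The perimeters of $N_k$ and $C_k$ are at most $2\pi(1+\ee^2)$, and their length measures $S(N_k,\cdot)$ and $S(C_k,\cdot)$ agree with Lebesgue measure off $J$. Hence they give mass $O(\ee)$ to $J$, and
$$V_2(N_k)-V_2(C_k)=\frac12\int_J(h_{N_k}-h_{C_k})\,d\big(S(N_k,\cdot)+S(C_k,\cdot)\big)=o(\ee^3).$$
On the other hand,
$$\frac{V_2(N_k)}{\pi}=\frac1{2\pi}\int_0^{2\pi}\big(h_{N_k}^2-(h_{N_k}')^2\big)\,d\theta\ge w(C)^2-\frac{16\ee^3}{2^{k+1}\pi}.$$
Since $\Phi(C)=\Phi(C_k)$, \eqref{bounds} yields
$$0\le w(C)^2-\Phi(C)^2\le3\cdot2^{-k}\ee^3+o(\ee^3).$$
As $k$ is arbitrary and $w(C)\ge1$, \eqref{wPhi} follows.

Now let $g=h_{M_HC}-h_{\di C}$. Both sets lie between $B^2$ and $(1+\ee^2)B^2$, so $0\le g\le\ee^2$ and $g$ is Lipschitz with constant $4\ee$. Using $w(\di C)\ge\Phi(\di C)=\Phi(C)$, we obtain
$$\frac{(\max g)^2}{4\ee}\le\int_0^{2\pi}g\,d\theta=2\pi\big(w(C)-w(\di C)\big)\le2\pi\big(w(C)-\Phi(C)\big).$$
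The right-hand side depends only on $\ee$, and \eqref{wPhi} gives $\max g=o(\ee^2)$.
\end{proof}

\begin{lem}\label{segment}
If $\di$ is a $\Phi$-symmetrization with respect to a line $H$, then $\di\sigma=M_H\sigma$ for each line segment $\sigma$.
\end{lem}

\begin{proof}
It suffices to prove that $\Phi(K_0)\ge w(K_0)$ for $K_0=[-1,1]\times\{0\}$. Indeed, the same then holds for every segment $\sigma$, so $w(\di\sigma)\ge\Phi(\di\sigma)=\Phi(\sigma)\ge w(M_H\sigma)$, while $\di\sigma\subset M_H\sigma$.

Let $h_t$ solve the heat equation $\partial h_t/\partial t=h_t''$ on $\R/\pi\Z$ with $h_0(\theta)=h_{K_0}(\theta)=|\cos\theta|$. Since $h_0+h_0''$ is a point mass of size $2$ at $\pi/2$, the function $R_t=h_t+h_t''$ is a multiple of a translate of the heat kernel. For $t>0$ and $q=e^{-4t}$, Jacobi's triple product gives
$$R_t(\theta)=\frac2\pi\prod_{m=1}^\infty(1-q^{2m})\big(1-2q^{2m-1}\cos2\theta+q^{4m-2}\big).$$
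Thus $R_t$ is positive and increases on $[0,\pi/2]$. Hence $h_t$ is the support function of a smooth convex body $K_t$, symmetric in both axes, with radius of curvature $R_t$. The family $K_t$, $t\ge0$, is continuous and tends to $w(K_0)B^2$ as $t\to\infty$. We need only show that $\Phi(K_t)$ is nonincreasing.

Fix $t>0$ and write $K$, $h$, and $R$ for $K_t$, $h_t$, and $R_t$. We claim that for each $\theta$, there is a disk $D_\theta\subset K$, of radius at least $R(0)$, whose support function equals $h$ at $\theta$ and $-\theta$. By symmetry and continuity, we may assume that $0<\theta\le\pi/2$. Let
$$c(\theta)=-h'(\theta)/\sin\theta\quad\text{and}\quad r(\theta)=h(\theta)-c(\theta)\cos\theta.$$
Differentiation shows that $r(\theta)\sin\theta=\int_0^\theta R(\vartheta)\cos\vartheta\,d\vartheta$, so $R(0)\le r(\theta)\le R(\theta)$, and that $c'(\theta)=(r(\theta)-R(\theta))/\sin\theta\le0$. If we write $h(\theta)=f(\cos\theta)$, then $f$ is even, it is smooth on $(-1,1)$, and $f'(\cos\theta)=c(\theta)$. Therefore $f$ is convex and lies above its tangents, which means that $h(\vartheta)\ge r(\theta)+c(\theta)\cos\vartheta$ for all $\vartheta$. The disk with center $(c(\theta),0)$ and radius $r(\theta)$ proves the claim.

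Let $\delta>0$ be small and let $\di_\delta$ be a $\Phi$-symmetrization with respect to $H_\delta$. Given $\theta$, let $p$ be the point of $K$ with outer normal $u(\theta)$, and let $C=\conv(D_{\theta-2\delta}\cup\{p\})$. Then $C\subset K$, and $h_C=h$ at $\theta$ and at its reflection $2\delta-\theta$. The disk is tangent to the smooth boundary of $K$ at a point within $O(\delta)$ of $p$, so its distance from $p$ is $O(\delta^2)$. By Lemma~\ref{cap} and Taylor's formula, uniformly in $\theta$,
\begin{align*}
h_{\di_\delta K}(\theta)\ge h_{\di_\delta C}(\theta)&\ge\tfrac12\big(h(\theta)+h(\theta-2\delta)\big)-o(\delta^2)\\
&=h_{t+\delta^2/2}(\theta-\delta)-o(\delta^2).
\end{align*}
Thus $\di_\delta K_t$ contains a rotated copy of $(1-o(\delta^2))K_{t+\delta^2/2}$, and
$$\Phi(K_{t+\delta^2/2})\le\Phi(K_t)+o(\delta^2).$$
The continuous function $t\mapsto\Phi(K_t)$ therefore has nonpositive upper right Dini derivative at each $t>0$, so it is nonincreasing.
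\end{proof}

\begin{proof}[Proof of Theorem~\ref{Mthm}]
Replacing $\Phi$ by $\Phi^{1/\alpha}$, we may assume that $\alpha=1$. Let $K\in\cK^n$ and $a,b\in K$. Choose unit vectors $z\in H$ and $e\in H^\perp$ such that $b-a\in E=\lin\{z,e\}$. By \eqref{sand}, the map $L\mapsto\di(L+a)-a|H$ takes compact convex subsets of $E$ to subsets of $E$, and it is a $\Phi$-symmetrization in $E$ with respect to $\lin\{z\}$. Lemma~\ref{segment}, applied after normalizing $\Phi$, gives
$$(a+b^\dagger)/2\in M_H[a,b]=\di[a,b]\subset\di K.$$
Hence $M_HK\subset\di K$, and $\di=M_H$.

By rotation invariance, $\Phi$ is now preserved by Minkowski symmetrization in every $i$-dimensional subspace. There is a sequence of such subspaces for which the successive Minkowski symmetrals of any convex body converge to a ball \cite{BGG2}. Therefore $\Phi(K)=\Phi(B^n)V_1(K)/V_1(B^n)$ on $\cK^n_n$, and by continuity on $\cK^n$.
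\end{proof}

\begin{cor}\label{Mcor}
Let $\cB=\cK^n$ or $\cB=\cK^n_n$, and let $\Phi:\cK^n\to[0,\infty)$ be continuous, homogeneous, rigid motion invariant, and strictly increasing on $\cB$. If $\cB=\cK^n_n$, assume also that $\Phi$ is positive on nondegenerate line segments. If $i\in\{1,\dots,n-1\}$ and $\di$ is an admissible $i$-symmetrization on $\cB$ that preserves $\Phi$, then $\di$ is Minkowski symmetrization and $\Phi$ is a multiple of a power of $V_1$.
\end{cor}

\begin{proof}
In either case, $\Phi$ is increasing on $\cK^n$ and positive on nondegenerate segments. By Proposition~\ref{BGGprop} or Lemma~\ref{ext}, $\di$ is, or extends to, a $\Phi$-symmetrization, and Theorem~\ref{Mthm} applies.
\end{proof}

For instance, when $i\ge 1$, no admissible $i$-symmetrization preserves $V_1^n+V_n$. Volume shows that the extra assumption for $\cB=\cK^n_n$ is needed. For comparison, we record a much easier characterization of Steiner symmetrization, in which more invariance is demanded of $\Phi$.

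\begin{prop}\label{affine}
Let $\Phi:\cK^n_n\to[0,\infty)$ be strictly increasing and invariant under affine maps of determinant one. If an admissible $(n-1)$-symmetrization $\di$ on $\cK^n_n$ preserves $\Phi$, then $\di=S_H$.
\end{prop}

\begin{proof}
Let $K\in\cK^n_n$ and $x\in\relint(K|H)$. Let $W\supset K$ be the part of $(K|H)+H^\perp$ between two hyperplanes supporting $K$ at the ends of the chord $K\cap(H^\perp+x)$. Then $S_HW$ is the image of $W$ under an affine shear, so $\Phi(S_HW)=\Phi(W)=\Phi(\di W)$. By \eqref{sand}, $\di W=S_HW$. Hence $S_HK\subset\di K\subset S_HW$, and the outer two sets have the same chord through $x$.
\end{proof}

\section{Open problems}\label{problems}

\begin{prob}\label{prob1}
Let $\Phi:\cK^n\to[0,\infty)$ be continuous, homogeneous, rigid motion invariant, and strictly increasing on $\cK^n_n$, and suppose that $\Phi$ vanishes on line segments. Must an admissible $(n-1)$-symmetrization on $\cK^n_n$ that preserves $\Phi$ be Steiner symmetrization?
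\end{prob}

The answer is positive if $\Phi$ is a valuation, by Corollary~\ref{rigid}, or is invariant under affine maps of determinant one, by Proposition~\ref{affine}. The method of Section~\ref{general} does not apply, since Lemma~\ref{equator} depends on the positivity of $\Phi$ on segments.

\begin{prob}\label{prob2}
Does Corollary~\ref{Mcor} with $\cB=\cK^n$ still characterize Minkowski symmetrization if $\Phi$ is not assumed to be homogeneous?
\end{prob}

\end{document}
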